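\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{longtable}
\newcommand\F{\mathcal F}
\newcommand\Hor{\mathcal H}
\newcommand\Par{\mathcal P}
\newcommand\V{\mathcal V}
\newcommand\R{\mathbb R}
\newcommand\g{\mathfrak g}
\newcommand\kk{\mathfrak k}
\newcommand\s{\mathfrak s}
\newcommand\uu{\mathfrak u}
\newcommand\p{\mathfrak p}
\newcommand\f{\mathfrak f}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\im{\operatorname{im}}
\newcommand\vol{\operatorname{vol}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Int{\operatorname{Int}}
\newcommand\SU{\operatorname{SU}}
\newcommand\SO{\operatorname{SO}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
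\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title[Foliations with positive mixed curvature]{Dimensions of totally
geodesic foliations with positive mixed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases}: totally geodesic foliations, mixed
curvature, Toponogov's problem, Killing fields, growth of leaves}
\thanks{{\it 2020 Mathematics Subject Classification.} 53C12, 53C20, 37C85}
\begin{document}
\begin{abstract}
Let $\F$ be a totally geodesic foliation of dimension $\nu$ and
codimension $n$ on a closed Riemannian manifold, with positive mixed
sectional curvature. Toponogov's problem is to bound $\nu$ in terms of
$n$. The Radon--Hurwitz bound that he conjectured has recently been
disproved, and Frankel's bound $\nu<n$ is known for compact leaves. We
prove that $\nu\leqslant 2n-3$ with no assumption on the leaves. The
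linear order of this bound cannot be lowered. We also prove that
$\nu<n$ unless the linear holonomy cover of every leaf has exponential
growth.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{S_intro}
Throughout, $M$ is a closed smooth Riemannian manifold and $\F$ is a
smooth foliation of $M$ with totally geodesic leaves. The leaves have
dimension $\nu\geqslant 1$ and codimension $n\geqslant 1$. They need
not be compact, and they need not be equidistant.

\subsection{Definition of the mixed curvature}
Let $\Hor\subset TM$ be the orthogonal complement to the tangent bundle
$T\F$ of the foliation. A plane spanned by nonzero vectors $x\in T\F$
and $y\in\Hor$ is called {\it mixed}. We write $K(x,y)$ for its
sectional curvature.

\begin{defi}\label{Def_pos}
The mixed curvature of $\F$ is {\it positive} if $K(x,y)>0$ for all
mixed planes. It is {\it $2$-positive} if $n\geqslant 2$ and
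$K(x,y)+K(x,z)>0$ for every nonzero $x\in T\F$ and every orthonormal
pair $y,z\in\Hor$ at the same point.
\end{defi}

Positivity forces $n\geqslant 2$ (Lemma \ref{Lem_onto}), so it implies
$2$-positivity. The standard examples are the Hopf fibrations of round
spheres. For them the mixed curvature is constant, and in that
situation $\nu$ is at most logarithmic in $n$. To state this, write
$n=2^{4b+c}n'$ with $n'$ odd and $0\leqslant c\leqslant 3$, and let
$\rho(n)=8b+2^c$ be the Radon--Hurwitz number. One has
$\rho(n)\leqslant 2\log_2n+2$.

\begin{Thm}[Ferus, \cite{Ferus}]\label{Thm_Ferus}
If $K(x,y)$ is a positive constant on mixed planes, then $\nu<\rho(n)$.
\end{Thm}

\subsection{Main problem}
Toponogov asked what remains of Theorem \ref{Thm_Ferus} when the mixed
curvature is only assumed positive. He conjectured that the inequality
$\nu<\rho(n)$ still holds on closed manifolds, see \cite{Rov_book} and
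the introduction to \cite{Rov_weighted}. Bazaikin \cite{Baz} showed that
it does not. This leaves the problem of finding a bound that is true.
Our main result is the following one.

\begin{Thm}\label{Thm_main}
If the mixed curvature of $\F$ is $2$-positive, in particular if it is
positive, then
$$\nu\leqslant 2n-3.$$
\end{Thm}

Under the hypothesis of $2$-positivity, equality holds for the
fibrations $S^3\to S^2$ and $\SO(4)\to S^3$ with bi-invariant metrics.

The second result describes when the stronger inequality $\nu<n$ could
fail. The {\it linear holonomy cover} $\widehat L$ of a leaf $L$ is the
covering that corresponds to the kernel of the linear holonomy
representation of $\pi_1(L)$. We say that a complete connected
Riemannian manifold has {\it exponential growth} if the balls around
some (equivalently, any) point satisfy
$\liminf_{r\to\infty}r^{-1}\log\vol B(r)>0$.

\begin{Thm}\label{Thm_growth}
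Suppose that the mixed curvature of $\F$ is positive and
$\nu\geqslant n$. Then $\widehat L$ has exponential growth for every
leaf $L$.
\end{Thm}

\begin{Cor}\label{Cor_growth}
Suppose that the mixed curvature of $\F$ is positive. Then
$\nu\leqslant n-1$ in each of the following cases:
\begin{enumerate}
\item no leaf of $\F$ has exponential growth;
\item some leaf has nonnegative Ricci curvature, for instance, $M$ has
nonnegative sectional curvature.
\end{enumerate}
\end{Cor}

The Hopf fibrations of $S^3,S^7,S^{15}$ over spheres have $\nu=n-1$.

Let $d(n)$ be the largest $\nu$ that occurs in codimension
$n\geqslant 2$ with positive mixed curvature. In Section
\ref{S_examples} we check, on left-invariant metrics, that Theorem
\ref{Thm_main} has the right order of magnitude:
\begin{equation}\label{eq_order}
\left\lfloor\frac{n+6}{8}\right\rfloor\leqslant d(n)\leqslant 2n-3.
\end{equation}
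So the answer to Toponogov's problem is linear in $n$. The examples
serve only this purpose, and we make no attempt to optimize them. We do
not determine $d(n)$ exactly. In particular, we do not know whether
$\nu\geqslant n$ can occur with positive mixed curvature.

\subsection{Motivations and known results}
Ferus used Theorem \ref{Thm_Ferus} to study the relative nullity
foliations of submanifolds. His proof solves a Riccati equation along
the geodesics of a leaf and produces $\nu$ pointwise independent vector
fields on $S^{n-1}$. The same bound holds for a Riemannian submersion
with totally geodesic fibers and positive mixed curvature. These are the
fat bundles of Weinstein, \cite{Weinstein}.

For variable curvature, Rovenskii obtained Ferus's bound under a
pinching condition that also involves the rotation of nearby leaves,
see \cite{Rov_book}, \cite{Rov_weighted}. He showed that the bound fails
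for foliations defined only near a closed geodesic, \cite{Rov_local}.
Bazaikin \cite{Baz} constructed closed homogeneous counterexamples with
$\nu=1$ in every even dimension starting from $4$. He also proved
Ferus's bound when the symmetric part of the shape operator of $\Hor$
has small eigenvalue spread compared with the least mixed curvature.

The closest earlier result is the inequality $\nu<n$ for foliations
with compact leaves, recorded in \cite{Rov_weighted}. It is an
infinitesimal form of Frankel's theorem, \cite{Frankel}: one goes to a
point where the distance to an infinitely close leaf is minimal and
computes the second derivative. For arbitrary leaves, the only earlier
bound that we know is the quadratic one, $\nu\leqslant n(n-1)/2$. It
comes from the trace of the Riccati equation, see Lemma \ref{Lem_onto}.

The difficulty with noncompact leaves is that every infinitely close
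leaf may approach the given one somewhere at infinity. Then there is no
minimum to differentiate. We show that, on a suitable leaf, the
{\it area} spanned by two normal displacements cannot tend to zero. Two
such displacements determine a Killing field of the leaf, and their area
dominates the norm of this field along its adjoint orbit. So it suffices
to find a pair whose Killing field has an orbit that stays away from
zero.

Several ingredients are borrowed. The relation between the normal
distribution and the isometries of the leaves, and the resulting action
on a space of frames, belong to the structure theory of
Blumenthal--Hebda \cite{BH} and Cairns \cite{Cairns}. Bounding the norm
on an orbit from below by an invariant function is the usual way to show
that a vector lies outside the null cone, compare \cite{KN}. Grading an
invariant tensor by Lyapunov exponents is a standard device in rigidity
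theory, see, for example, \cite{FK}. The use of leaf growth to restrict
holonomy goes back to Plante, \cite{Plante}.

\subsection{The structure of the paper}
Section \ref{S_notation} fixes the notation and Section \ref{S_known}
collects the background. Theorem \ref{Thm_main} is proved in Section
\ref{S_linear}. Theorem \ref{Thm_growth} and its corollary are proved in
Section \ref{S_growth}, which is independent of Section \ref{S_linear}.
Section \ref{S_examples} contains the examples.

\section{Notation and conventions}\label{S_notation}
{\bf Derivatives.} We denote the Levi-Civita connection of $M$ by
$\nabla$, and the covariant derivative along a curve by a prime. Since
the leaves are totally geodesic, $\nabla_x$ preserves both $T\F$ and
$\Hor$ for $x\in T\F$. The symmetric operator $R(\cdot,x)x$ preserves
$T\F$, and hence also $\Hor$. All leaves are complete because $M$ is
compact.

{\bf Killing fields.} Let $N$ be a complete connected Riemannian
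manifold with isometry group $G$. We identify the Lie algebra $\g$, as a
vector space, with the space of Killing fields of $N$. Then $\Ad(g)$ is
the push-forward by $g$.

{\bf Constants.} The letters $c,C$, with or without indices, stand for
positive constants. They never depend on the points, vectors or integers
that vary in the estimate at hand.

\begin{longtable}{p{2.5cm} p{9.3cm}}
$v^\perp$& the component of $v\in TM$ in $\Hor$.\\
$R_x$& the restriction of $R(\cdot,x)x$ to $\Hor$, for $x\in T\F$.\\
$|y\wedge z|$& the area of the parallelogram spanned by $y$ and $z$.\\
$B(o,r)$& the closed ball with center $o$ and radius $r$.\\
$\Int(\s)$& the group of inner automorphisms of a Lie algebra $\s$.\\
$\kappa$& the Killing form of a simple Lie algebra.
\end{longtable}

\section{Known results and constructions}\label{S_known}
\subsection{Introduction}
Subsection \ref{SS_basic} recalls the behavior of normal displacements
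along a leaf. In Subsection \ref{SS_space} we introduce a compact space
on which the isometry group of the universal cover of a leaf acts. This
material is essentially known, see \cite{Ferus}, \cite{BH},
\cite{Cairns}, but we prove it in the form we need. Subsection
\ref{SS_quoted} states two theorems that we use without proof.

\subsection{Basic fields}\label{SS_basic}
For $x\in T\F$ and $y\in\Hor$ at the same point, put
$E_xy=(\nabla_yX)^\perp$, where $X$ is a section of $T\F$ extending $x$.
This defines a smooth tensor $E$. For sections $X$ of $T\F$ and $Y$ of
$\Hor$ we have
$$\nabla_XY=[X,Y]^\perp+E_XY.$$
The first summand is the Bott connection on $\Hor$. It is flat along
each leaf, and its monodromy is the linear holonomy of the leaf.

\begin{defi}
Let $p:N\to M$ be a covering of a leaf. A section $y$ of $p^*\Hor$ is
called {\it basic} if it is parallel for the Bott connection, that is,
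if $\nabla_xy=E_xy$ for all $x\in TN$. The space of basic fields is
denoted by $V_p$.
\end{defi}

If $p$ is the universal cover or the linear holonomy cover, then
evaluation at any $f\in N$ is an isomorphism $V_p\to\Hor_{p(f)}$.

Define a smooth tensor $\Omega:\bigwedge^2\Hor\to T\F$ by
\begin{equation}\label{eq_Omega}
\langle\Omega(y,z),x\rangle=\langle E_xy,z\rangle-\langle y,E_xz\rangle.
\end{equation}
Up to sign, this is the integrability tensor of $\Hor$. For
$y,z\in V_p$ let $\Omega_p(y,z)$ be the vector field
$f\mapsto dp_f^{-1}\Omega(y(f),z(f))$ on $N$.

\begin{Lem}\label{Lem_Jacobi}
Let $y,z\in V_p$ and let $\gamma$ be a geodesic of $N$.
\begin{enumerate}
\item Along $\gamma$ one has $y''=-R_{\dot\gamma}y$.
\item The function $\langle\Omega_p(y,z),\dot\gamma\rangle$ is constant.
Consequently, $\Omega_p(y,z)$ is a Killing field.
\end{enumerate}
\end{Lem}
\begin{proof}
Assertion 1 is local, and we may assume that $\dot\gamma\neq0$. Choose a
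small hypersurface of $M$ transversal to $\gamma$. Extend $\dot\gamma$
along it to a section of $T\F$, and issue geodesics with these initial
velocities. They stay in the leaves, so their velocities form a local
section $X$ of $T\F$. A vector field $J$ commuting with $X$ is a Jacobi
field along $\gamma$. Its component $J^\perp$ is again a Jacobi field,
since $\nabla_X$ and $R(\cdot,X)X$ preserve the splitting of $TM$.
Moreover, $[X,J^\perp]^\perp=[X,J]^\perp=0$, so $J^\perp$ is parallel for
the Bott connection. The value of $J$ at one point is arbitrary. Hence
the restriction of $y$ to $\gamma$ is locally of the form $J^\perp$.

By (\ref{eq_Omega}), the function in assertion 2 equals
$\langle y',z\rangle-\langle y,z'\rangle$. Its derivative vanishes by
assertion 1. Thus $Z=\Omega_p(y,z)$ satisfies
$\langle\nabla_xZ,x\rangle=0$ for all $x\in TN$.
\end{proof}

\begin{Lem}\label{Lem_onto}
If the mixed curvature is positive or $2$-positive, then $\Omega$ is
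surjective at every point of $M$. In particular, $n\geqslant 2$.
\end{Lem}
\begin{proof}
In both cases $\tr R_x\geqslant c$ for all unit vectors $x\in T\F$.
Suppose that a unit vector $x$ is orthogonal to the image of $\Omega$.
Let $\gamma$ be the geodesic with initial velocity $x$, and put
$E(t)=E_{\dot\gamma(t)}$. By (\ref{eq_Omega}) and assertion 2 of Lemma
\ref{Lem_Jacobi}, $E(t)$ is symmetric for all $t$. Assertion 1 gives
$E'+E^2+R_{\dot\gamma}=0$. Therefore $(\tr E)'\leqslant -c$ on the whole
real line. This is impossible, since the tensor $E$ is bounded on $M$.
\end{proof}

\subsection{The space of parametrized leaves}\label{SS_space}
In this subsection the mixed curvature is $2$-positive. Let $N$ be the
universal cover of a leaf, $o\in N$ a point, and $G$ the isometry group
of $N$. By Lemmas \ref{Lem_Jacobi} and \ref{Lem_onto}, Killing fields
span every tangent space of $N$. So $G$ acts transitively on $N$.

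Let $\Par$ be the set of smooth maps $p:N\to M$ whose differential at
every point is a linear isometry onto the fiber of $T\F$. Each
$p\in\Par$ is a universal covering of some leaf. It satisfies
\begin{equation}\label{eq_exp}
p(\exp_fv)=\exp_{p(f)}(dp_fv),\qquad v\in T_fN,
\end{equation}
and $dp$ commutes with parallel transport. In particular, $p$ is
determined by $dp_o$. This embeds $\Par$ into the compact manifold of
linear isometries from $T_oN$ to fibers of $T\F$. We give $\Par$ the
induced topology.

The space $\Par$ is compact. Indeed, let $p_j\in\Par$ and suppose that
$(dp_j)_o$ converges. Transporting along geodesics from $o$, we see that
$p_j(f)$ and $(dp_j)_f$ converge for every $f\in N$. By (\ref{eq_exp}),
the maps $p_j$ converge locally uniformly with all derivatives. So the
limit belongs to $\Par$.

The spaces $V_p\cong\Hor_{p(o)}$ form a Euclidean vector bundle $\V$
over $\Par$, with the norm $|y(o)|$. Basic fields are obtained by solving
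a linear differential equation along curves. Hence $y(f)$ depends
continuously on $(p,y)\in\V$ and $f\in N$. The group $G$ acts
continuously on the right on $\Par$ and on $\V$ by
$$(p,y)\cdot g=(p\circ g,\,y\circ g).$$

The linear maps $\Omega_p:\bigwedge^2V_p\to\g$ depend continuously on
$p$, because on the finite dimensional space $\g$ pointwise convergence
of vector fields is the usual convergence. Their definition gives
\begin{equation}\label{eq_equiv}
\Omega_{p\circ g}(y\circ g,z\circ g)=\Ad(g^{-1})\Omega_p(y,z).
\end{equation}
Fix a norm on $\g$. Since $\Par$ is compact, the maps $\Omega_p$ are
uniformly bounded. Together with (\ref{eq_equiv}) this yields
\begin{equation}\label{eq_dominate}
\|\Ad(g^{-1})\Omega_p(y,z)\|\leqslant C\,|y(go)\wedge z(go)|
\end{equation}
for all $p\in\Par$, $y,z\in V_p$ and $g\in G$.

\begin{Lem}\label{Lem_attain}
Let $w\in\bigwedge^kV_p$ be decomposable, and suppose that
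$m:=\inf_N|w|$ is positive. Then there are $q\in\Par$ and a decomposable
$\widetilde w\in\bigwedge^kV_q$ such that
$|\widetilde w(f)|\geqslant|\widetilde w(o)|=m$ for all $f\in N$.
\end{Lem}
\begin{proof}
Choose $g_j\in G$ with $|w(g_jo)|\to m$. The sequence
$(p\circ g_j,w\circ g_j)$ is bounded in $\bigwedge^k\V$. Passing to a
subsequence, we obtain a limit $(q,\widetilde w)$. A limit of
decomposable elements is decomposable. Finally, $|\widetilde w(o)|=m$ and
$|\widetilde w(f)|=\lim|w(g_jf)|\geqslant m$.
\end{proof}

\subsection{Results from dynamics}\label{SS_quoted}
The first statement is the multiplicative ergodic theorem, applied to
any invariant probability measure. Such a measure exists by the
Krylov--Bogolyubov theorem.

\begin{Thm}[Oseledets, \cite{Oseledets}]\label{Thm_Osel}
Let $\V$ be a Euclidean vector bundle over a nonempty compact metrizable
space. Let $\Phi$ be a continuous automorphism of $\V$ covering a
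homeomorphism of the base. Then some fiber has a decomposition
$V_p=\bigoplus_{\lambda\in\R}V^\lambda$ such that
$$\lim_{j\to\pm\infty}\frac1j\log|\Phi^jy|=\lambda
\qquad\text{for all nonzero }y\in V^\lambda.$$
\end{Thm}

\begin{Thm}[Epstein--Millett--Tischler, \cite{EMT}]\label{Thm_EMT}
The union of the leaves of $\F$ with trivial holonomy is residual in
$M$. In particular, such leaves exist.
\end{Thm}

\section{The linear bound}\label{S_linear}
\subsection{Introduction}
In this section the mixed curvature is $2$-positive, and we keep the
notation of Subsection \ref{SS_space}. The main step towards Theorem
\ref{Thm_main} is the following statement.

\begin{Prop}\label{Prop_area}
There are $p\in\Par$ and $y,z\in V_p$ such that $\inf_N|y\wedge z|>0$.
\end{Prop}

In Subsection \ref{SS_reduction} we reduce this proposition to a
question about a Lie algebra without proper nonzero ideals. That
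question is answered in Subsection \ref{SS_noncompact}. Subsection
\ref{SS_second} completes the proof of the theorem.

\subsection{Reduction to a simple quotient}\label{SS_reduction}
Consider all subalgebras of $\g$ that contain $\im\Omega_p$ for at least
one $p\in\Par$. Let $\kk$ be one of minimal dimension among them, and
let $K\subset G$ be the corresponding connected Lie subgroup. We do not
need $K$ to be closed. Put
$$\Par_\kk=\{p\in\Par\mid\im\Omega_p\subset\kk\},\qquad
\kk_o=\{Z\in\kk\mid Z(o)=0\}.$$
The set $\Par_\kk$ is nonempty and compact. By (\ref{eq_equiv}), it is
$K$-stable. By Lemma \ref{Lem_onto}, the fields from $\kk$ span every
tangent space of $N$. So $\kk\neq0$ and $K$ acts transitively on $N$.
The same lemma gives
\begin{equation}\label{eq_span}
\kk=\im\Omega_p+\kk_o\qquad\text{for all }p\in\Par_\kk.
\end{equation}

Let $\pi:\kk\to\s$ be the quotient by a maximal proper ideal. The
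algebra $\s$ is one-dimensional or simple. The group $K$ acts on it by
inner automorphisms, and $\pi$ is equivariant.

\begin{Lem}\label{Lem_invariant}
There are a continuous $\Int(\s)$-invariant function
$F:\s\to\R_{\geqslant0}$ with $F(tZ)=|t|F(Z)$, a point $p\in\Par_\kk$,
and fields $y,z\in V_p$ such that $F(\pi\Omega_p(y,z))>0$.
\end{Lem}

\begin{proof}[Proof of Proposition \ref{Prop_area}]
Take $F,p,y,z$ as in Lemma \ref{Lem_invariant}. By continuity and
homogeneity, $F(\pi Z)\leqslant C_1\|Z\|$ for all $Z\in\kk$. For $k\in K$,
invariance of $F$ and (\ref{eq_dominate}) give
$$0<F(\pi\Omega_p(y,z))=F\big(\pi\Ad(k^{-1})\Omega_p(y,z)\big)
\leqslant C_1C\,|y(ko)\wedge z(ko)|.$$
The claim follows because $Ko=N$.
\end{proof}

\subsection{Proof of Lemma \ref{Lem_invariant}}\label{SS_noncompact}
\begin{proof}
{\it The case when $\s$ is one-dimensional or compact.} Here $\Int(\s)$
preserves a Euclidean norm, which we take for $F$. Let $p\in\Par_\kk$.
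By minimality of $\kk$, the subspace $\im\Omega_p$ is not contained in
the proper subalgebra $\ker\pi$. Hence $\pi\Omega_p(y,z)\neq0$ for some
$y,z$.

{\it The case when $\s$ is simple and noncompact.} Let $F(Z)$ be the
spectral radius of $\ad Z$. We have to find $p,y,z$ such that
$\pi\Omega_p(y,z)$ is not nilpotent. This does not follow from
(\ref{eq_span}) alone, since $\s$ is spanned by nilpotent elements. We
proceed in three steps.

{\it Step 1.} The stabilizer of $o$ in $G$ is compact, so it preserves a
scalar product on $\g$. Hence $\kk_o$ acts by skew-symmetric operators
on the subquotient $\s$ of $\g$, for a suitable scalar product. Thus
$\pi(\kk_o)$ generates a relatively compact subgroup of $\Int(\s)$. This
subgroup lies in a maximal compact one. So there is a Cartan
decomposition $\s=\uu\oplus\p$ with $\pi(\kk_o)\subset\uu$.

Fix a nonzero $H\in\p$. The operator $\ad H$ is diagonalizable over
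$\R$, and
\begin{equation}\label{eq_H}
\kappa(H,\pi(\kk_o))=0,\qquad\kappa(H,H)>0.
\end{equation}

{\it Step 2.} Choose $\widetilde H\in\kk$ with $\pi\widetilde H=H$ and
put $h=\exp\widetilde H\in K$. Apply Theorem \ref{Thm_Osel} to the
action of $h$ on the restriction of $\V$ to $\Par_\kk$. We obtain
$p\in\Par_\kk$ and a decomposition $V_p=\bigoplus V^\lambda$ such that
$$\log|y(h^jo)|=\lambda j+o(|j|),\qquad j\to\pm\infty,$$
for all nonzero $y\in V^\lambda$.

Let $y\in V^\lambda$ and $z\in V^\mu$ be nonzero, and put
$Z=\pi\Omega_p(y,z)$. We claim that
\begin{equation}\label{eq_eigen}
[H,Z]=-(\lambda+\mu)Z.
\end{equation}
Indeed, (\ref{eq_dominate}) with $g=h^j$ shows that, for any norm on
$\s$,
$$\|e^{-j\ad H}Z\|\leqslant e^{(\lambda+\mu)j+o(|j|)},
\qquad j\to\pm\infty.$$
Suppose that $Z$ has a nonzero component in the eigenspace of $\ad H$
with eigenvalue $a$. Then the left hand side is at least a fixed
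positive multiple of $e^{-aj}$. Letting $j\to+\infty$, we get
$-a\leqslant\lambda+\mu$. Letting $j\to-\infty$, we get the opposite
inequality. This proves (\ref{eq_eigen}).

{\it Step 3.} The elements $Z$ considered in Step 2 span
$\pi(\im\Omega_p)$. By (\ref{eq_span}) and (\ref{eq_H}), one of them
satisfies $\kappa(H,Z)\neq0$. Since $\kappa(H,[H,Z])=0$, it follows from
(\ref{eq_eigen}) that $\lambda+\mu=0$ and $[H,Z]=0$. If $\ad Z$ were
nilpotent, its product with the commuting operator $\ad H$ would be
nilpotent too. This would give $\kappa(H,Z)=\tr(\ad H\ad Z)=0$. Hence
$F(Z)>0$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{Thm_main}}
\label{SS_second}
\begin{proof}
By Proposition \ref{Prop_area} and Lemma \ref{Lem_attain}, there are
$p\in\Par$ and a nonzero element $w=y\wedge z$ of $\bigwedge^2V_p$ such
that $|w|$ attains its minimum at $o$. Rescaling $w$ and changing the
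basis of the plane spanned by $y,z$, we may assume that $y(o),z(o)$ are
orthonormal. Let $D\subset\Hor_{p(o)}$ be their span.

Consider the following linear conditions on $x\in T_oN$:
\begin{equation}\label{eq_conditions}
E_xD\subset D,\qquad\langle\Omega(y(o),z(o)),x\rangle=0.
\end{equation}
They amount to $2(n-2)+1=2n-3$ scalar equations. Suppose that
$\nu>2n-3$. Then (\ref{eq_conditions}) has a solution $x$ of length one.
The restriction $E_D$ of $E_x$ to $D$ is symmetric, by (\ref{eq_Omega}).

Let $\gamma$ be the geodesic with $\dot\gamma(0)=x$, and put
$\varphi(t)=\frac12|w(\gamma(t))|^2$. At $t=0$ we have
$$w'=E_xy\wedge z+y\wedge E_xz=(\tr E_D)\,w.$$
Since $\varphi'(0)=0$, we get $\tr E_D=0$ and $w'(0)=0$. By Lemma
\ref{Lem_Jacobi}, at $t=0$ we also have
$$w''=-R_xy\wedge z-y\wedge R_xz+2\,E_xy\wedge E_xz.$$
Therefore
$$\varphi''(0)=\langle w'',w\rangle=-K(x,y)-K(x,z)+2\det E_D.$$
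A traceless symmetric operator on a plane has nonpositive determinant.
So $\varphi''(0)<0$, which contradicts the minimality at $o$.
\end{proof}

\section{Growth of leaves}\label{S_growth}
\subsection{Introduction}
Here we prove Theorem \ref{Thm_growth} and Corollary \ref{Cor_growth}.
The mixed curvature is now positive. Fix a leaf $L$ and a point
$o\in\widehat L$. Let $V$ be the space of basic fields on $\widehat L$,
with the scalar product taken at $o$. Let $\sigma$ be the rotation
invariant probability measure on its unit sphere $S(V)$.

The theorem follows by comparing two facts. If $\nu\geqslant n$, every
basic field becomes exponentially short somewhere. On the other hand,
only a small proportion of them can be short at one and the same point.

\begin{Prop}\label{Prop_contract}
Suppose that $\nu\geqslant n$. Then there is $r>0$ with the following
property. For every $y\in S(V)$ and every integer $j\geqslant1$, there is
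$f\in B(o,jr)$ such that $|y(f)|\leqslant 2^{-j}$.
\end{Prop}

\begin{Prop}\label{Prop_few}
There is a constant $C_2$ such that
$$\sigma\{y\in S(V)\mid\ |y(f)|\leqslant\varepsilon\}
\leqslant C_2\varepsilon$$
for all $f\in\widehat L$ and $\varepsilon>0$.
\end{Prop}

\subsection{Proofs of Propositions \ref{Prop_contract}, \ref{Prop_few}}
\begin{proof}[Proof of Proposition \ref{Prop_contract}]
We use the construction of Subsection \ref{SS_space} for the universal
cover $N$ of $L$, with a base point lying over $o$ and denoted by the
same letter.

First we check that $\inf_N|y|=0$ for all $(p,y)\in\V$. Otherwise, by
Lemma \ref{Lem_attain}, we may assume that $|y|$ has its minimum at $o$
and that $|y(o)|=1$. The condition $E_xy(o)\in\R y(o)$ consists of $n-1$
linear equations on $x\in T_oN$. So it has a solution of length one. The
first derivative of $|y|^2$ at $o$ vanishes, whence $E_xy(o)=0$. Along
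the geodesic with initial velocity $x$ we get
$$\tfrac12(|y|^2)''(0)=|y'(0)|^2+\langle y''(0),y(0)\rangle=-K(x,y)<0,$$
a contradiction.

For $r>0$, consider the set of unit vectors $(p,y)\in\V$ such that
$|y(f)|<\frac12$ for some $f\in B(o,r)$. These sets are open and
increase with $r$. We have just seen that they cover the unit sphere
bundle of $\V$. That bundle is compact, so one of the sets is all of it.

Fix the corresponding $r$. Since $G$ is transitive on $N$, for every
basic field $y$ and every $f\in N$ there is $f'\in B(f,r)$ with
$|y(f')|\leqslant\frac12|y(f)|$. Apply this $j$ times, starting from
$o$, and project the resulting point to $\widehat L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_few}]
By Lemma \ref{Lem_onto} and compactness of the unit sphere, there is
$c_1>0$ such that for every unit vector $x\in T_o\widehat L$ one can find
$y,z\in S(V)$ with $\langle\Omega(y(o),z(o)),x\rangle\geqslant c_1$. Take
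for $x$ the initial velocity of a geodesic from $o$ to $f$. By assertion
2 of Lemma \ref{Lem_Jacobi},
$$c_1\leqslant|\Omega(y(f),z(f))|\leqslant C_3\,|y(f)|\,|z(f)|,$$
where $C_3$ bounds $\Omega$ on $M$.

So the quadratic form $y\mapsto|y(f)|^2$ on $V$ has an eigenvalue that
is at least $c_1/C_3$. Let $e\in S(V)$ be a corresponding eigenvector.
Then
$$|y(f)|\geqslant(c_1/C_3)^{1/2}\,|\langle y,e\rangle|
\qquad\text{for all }y\in V.$$
It remains to note that, since $n\geqslant2$, the band
$|\langle y,e\rangle|\leqslant\delta$ has measure at most a constant
multiple of $\delta$.
\end{proof}

\subsection{Proofs of Theorem \ref{Thm_growth} and Corollary
\ref{Cor_growth}}
\begin{proof}[Proof of Theorem \ref{Thm_growth}]
Basic fields satisfy $\nabla_xy=E_xy$, and $E$ is bounded. Hence
$|y(f')|\leqslant C_4|y(f)|$ whenever $\dist(f,f')\leqslant1$.

Let $\Sigma_j$ be a maximal subset of $B(o,jr)\subset\widehat L$ with
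pairwise distances at least $1$. By Proposition \ref{Prop_contract},
every $y\in S(V)$ satisfies $|y(f)|\leqslant C_42^{-j}$ for some
$f\in\Sigma_j$. Now Proposition \ref{Prop_few} gives
$$1\leqslant\#\Sigma_j\cdot C_2C_4\,2^{-j}.$$

The open balls of radius $\frac12$ centered at the points of $\Sigma_j$
are disjoint. Their volumes are bounded below. Indeed, $\widehat L$ has
bounded curvature, and its geodesic loops project to geodesic loops of
$M$, so they cannot be arbitrarily short. Thus its injectivity radius is
positive. We conclude that $\vol B(o,jr+\frac12)\geqslant c_22^j$ for all
$j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_growth}]
In case 1, Theorem \ref{Thm_EMT} provides a leaf with $\widehat L=L$. In
case 2, take the leaf $L$ of nonnegative Ricci curvature. By Bishop's
volume comparison, $\widehat L$ has polynomial growth. In both cases
Theorem \ref{Thm_growth} excludes $\nu\geqslant n$.
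\end{proof}

\begin{Rem}
The proofs of Theorems \ref{Thm_main} and \ref{Thm_growth} use only a
nonempty compact union of leaves along which the curvature hypothesis
holds. One defines $\Par$ by maps into this set. So the theorems apply,
for example, to a single compact leaf with arbitrary holonomy.
\end{Rem}

\section{The order of the bound}\label{S_examples}
\subsection{Introduction}
It remains to verify the left inequality in (\ref{eq_order}). For
$\nu=1$ and odd $n$, homogeneous examples were first found by Bazaikin,
\cite{Baz}.

\begin{Prop}\label{Prop_examples}
Let $\nu\geqslant1$ and $n\geqslant8\nu-6$. Then there is a compact Lie
group of dimension $n+\nu$ with a left-invariant metric for which the
left cosets of a $\nu$-dimensional torus form a totally geodesic
foliation with positive mixed curvature.
\end{Prop}

\subsection{A curvature formula}
Let $U$ be a compact Lie group and $Q$ an invariant scalar product on its
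Lie algebra $\uu$. Let $\f\subset\uu$ be the Lie algebra of a torus, and
$W$ its $Q$-orthogonal complement. For $x\in\f$, denote by $A_x$ the
restriction of $\ad x$ to $W$. Choose a $Q$-symmetric operator $S$ on $W$
with $0<S<1$. Consider the left-invariant metric that equals $Q$ on
$\f$, equals $Q(S\cdot,\cdot)$ on $W$, and makes $\f$ and $W$ orthogonal.

\begin{Lem}\label{Lem_formula}
The left cosets of the torus are totally geodesic. Their mixed curvature
is positive provided that $S(\ker A_x)\cap\ker A_x=0$ for all nonzero
$x\in\f$.
\end{Lem}
\begin{proof}
Let $x\in\f$. For $\xi\in\uu$, Koszul's formula gives
$\langle\nabla_xx,\xi\rangle=Q([\xi,x],x)=0$. This proves the first claim.

For $y\in W$, put
$$u=A_xy,\qquad v=A_xSy,\qquad s=v+Su-u.$$
For left-invariant fields and $z\in W$ we have
$$2\langle\nabla_xy,z\rangle=\langle[x,y],z\rangle-\langle[y,z],x\rangle
+\langle[z,x],y\rangle=Q(Su-u+v,z).$$
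So $\nabla_xy=\frac12S^{-1}s$. Along the geodesic $\exp(tx)$, the basic
field with initial value $y$ is $y(t)=e^{-tA_x}y$ in the left-invariant
trivialization. At $t=0$ we get $y'=\frac12S^{-1}s-u$, and therefore
\begin{align*}
|y'|^2&=\tfrac14Q(S^{-1}s,s)-Q(v,u)+Q(u,u),\\
\tfrac12(|y|^2)''&=Q(Su,u)-Q(v,u).
\end{align*}
By Lemma \ref{Lem_Jacobi}, the difference of these expressions is
\begin{equation}\label{eq_curv}
\langle R_xy,y\rangle=\tfrac14Q(S^{-1}s,s)+Q((1-S)u,u).
\end{equation}
The right hand side is nonnegative. It vanishes only if $u=v=0$, that
is, only if both $y$ and $Sy$ lie in $\ker A_x$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop_examples}}
\begin{proof}
Write $n+\nu=3m+e$ with $e\in\{0,1,2\}$. Then $m\geqslant3\nu-2$. Put
$U=\SU(2)^m\times(S^1)^e$. Identify the diagonal Cartan subalgebra of
$\SU(2)^m$ with $\R^m$. Let $\f$ consist of the vectors
$(q(1),\ldots,q(m))$, where $q$ is a real polynomial of degree less than
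$\nu$. This is a rational subspace of dimension $\nu$, so it is the Lie
algebra of a torus.

A nonzero $x\in\f$ has at most $\nu-1$ zero coordinates. Its centralizer
in $\uu$ depends only on the set of these coordinates, and it has
dimension at most $m+e+2(\nu-1)$. Thus only finitely many subspaces
$W_0\subset W$ occur as $\ker A_x$ with $x\neq0$. Each of them satisfies
$$2\dim W_0\leqslant2(m+e+\nu-2)\leqslant3m+e-\nu=\dim W,$$
where the second inequality holds because $m\geqslant3\nu+e-4$.

For each such $W_0$, consider the symmetric operators $S$ for which the
induced map $W_0\to W/W_0$ is injective. They form a Zariski open set. It
is nonempty, since an injective map $W_0\to W_0^\perp$ extends to a
symmetric operator. The intersection of these finitely many sets is
dense, so it contains an operator with $0<S<1$. Lemma \ref{Lem_formula}
applies to this operator.
\end{proof}

\begin{thebibliography}{EMT}
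\bibitem[Ba]{Baz} Ya. Bazaikin. {\it Positive mixed curvature and
Ferus's dimension bound for totally geodesic foliations}. Preprint
(2026), arXiv:2606.21610.
\bibitem[BH]{BH} R.A. Blumenthal, J.J. Hebda. {\it De Rham decomposition
theorems for foliated manifolds}. Ann. Inst. Fourier 33 (1983), no.~2,
183--198.
\bibitem[C]{Cairns} G. Cairns. {\it A general description of totally
geodesic foliations}. T\^ohoku Math. J. 38 (1986), 37--55.
\bibitem[EMT]{EMT} D.B.A. Epstein, K.C. Millett, D. Tischler. {\it Leaves
without holonomy}. J. London Math. Soc. (2) 16 (1977), 548--552.
\bibitem[FK]{FK} R. Feres, A. Katok. {\it Invariant tensor fields of
dynamical systems with pinched Lyapunov exponents and rigidity of
geodesic flows}. Ergodic Theory Dynam. Systems 9 (1989), 427--432.
\bibitem[Fe]{Ferus} D. Ferus. {\it Totally geodesic foliations}. Math.
Ann. 188 (1970), 313--316.
\bibitem[Fr]{Frankel} T. Frankel. {\it Manifolds with positive
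curvature}. Pacific J. Math. 11 (1961), 165--174.
\bibitem[KN]{KN} G. Kempf, L. Ness. {\it The length of vectors in
representation spaces}. Lecture Notes in Math. 732, Springer, 1979,
233--243.
\bibitem[O]{Oseledets} V.I. Oseledets. {\it A multiplicative ergodic
theorem. Lyapunov characteristic numbers for dynamical systems}. Trans.
Moscow Math. Soc. 19 (1968), 197--231.
\bibitem[P]{Plante} J.F. Plante. {\it Foliations with measure preserving
holonomy}. Ann. of Math. 102 (1975), 327--361.
\bibitem[R1]{Rov_local} V.Yu. Rovenskii. {\it Foliations on closed
geodesics with positive mixed sectional curvature and special behaviour
of $L$-Jacobi fields}. Tr. Geom. Semin. 23 (1997), 113--123.
\bibitem[R2]{Rov_book} V.Yu. Rovenskii. {\it Foliations on Riemannian
manifolds and submanifolds}. Birkh\"auser, Boston, 1998.
\bibitem[R3]{Rov_weighted} V. Rovenski. {\it The weighted mixed curvature
of a foliated manifold}. Preprint (2018), arXiv:1805.01673.
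\bibitem[W]{Weinstein} A. Weinstein. {\it Fat bundles and symplectic
manifolds}. Adv. Math. 37 (1980), 239--250.
\end{thebibliography}
\end{document}
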